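# Phase diagram of a cell model of a fluid with Curie–Weiss interaction and arbitrary maximum occupancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Curie–Weiss cell fluid in which a cell holds at most $M$ particles. For every $M\ge2$ and every ratio $a$ of repulsion to attraction, we prove that there are at most $M$ critical points and that at most four phases coexist. Both bounds are attained. For distinguishable particles and $a$ slightly below $1/2$, there are exactly $M-1$ triple points, whose temperatures we find up to exponentially small corrections. For indistinguishable particles the model is the spin-$M/2$ Blume–Capel model in a field, and we classify its phase diagram for all $M$ and $a$. Each pair of side coexistence lines appears at a single threshold value of $a$. A tricritical point exists exactly when $M$ is even, and it is unique.

**Key words:** cell model, multiple occupancy, Blume–Capel model, critical point, triple point

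## 1. Introduction

Macromolecules in solution can overlap at a finite energy cost [1]. Their lattice description therefore calls for cells that hold several particles [2]. When a repulsion inside the cells competes with a Curie–Weiss attraction and the occupancy is unrestricted, a first-order transition is known to exist [3]. Numerical work shows a whole sequence of transitions, and the strong-repulsion limit has been solved [4].

Romanik, Dobush, Kozlovskii, Pylyuk and Shpot [5] limited the occupancy to two. Combining analytical and numerical calculations, they found one or two critical points, a tricritical point and a line of triple points. They suggested that the maximum occupancy restricts the number of critical points. They left this question open, together with the case of in-cell attraction.

The related Blume–Capel model has a longer history. The spin-1 diagram with its "wings" goes back to [6], and the zero-field transition was treated rigorously in [7]. For higher spin, the zero-field mean-field diagram was described by Plascak, Moreira and Sá Barreto [8]. They found first-order lines ending at isolated critical points, and a tricritical point for integer spin. Numerical studies of particular spins support this picture [9, 10]. We know of no proof for general spin, and of no classification for general spin in a field.

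The aim of this work is to treat arbitrary maximum occupancy rigorously. Theorem 1 answers the counting question of [5] for both particle statistics and all real $a$. Theorem 2 gives the triple points for distinguishable particles. Theorem 3 classifies the phase diagram for indistinguishable particles.

We use two classical tools: the comparison of distributions by sign changes [11], and Sturm's theorem on the zeros of parabolic equations [12]. That theta functions describe the density oscillations of the unrestricted model was noted in [4].

## 2. Cell fluid model with maximum occupancy $M$

We use the Hamiltonian and the reduced units of [5], omit asterisks, and let $n_l\in\{0,\dots,M\}$ with $M\ge2$. All terms linear in the particle number, including the kinetic one, are absorbed into the chemical potential $\mu$. For $\mathcal N$ cells,

$$
\Xi=\sum_{\{n_l\}}\Big(\prod_l c_{n_l}\Big)\exp\Big[\frac{1}{2T\mathcal N}\Big(\sum_l n_l\Big)^2+\frac{\mu}{T}\sum_l n_l-\frac aT\sum_l n_l^2\Big].
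$$

Here $c_n=1/n!$ for distinguishable particles and $c_n=1$ for indistinguishable ones. We set $\delta=\ln[M/(M-1)]$ in the first case and $\delta=0$ in the second.

Put $\lambda=a/T$ and consider the single-cell distribution

$$
p_n=c_n e^{zn-\lambda n^2}/K,\qquad K=\sum_{n=0}^M c_ne^{zn-\lambda n^2}.
$$

Its mean $\rho\in(0,M)$ increases with $z$, so we take $(\lambda,\rho)$ as variables. A prime denotes $\partial_\rho$. We write $\chi$ for the variance, $\kappa_3,\kappa_4$ for the next cumulants, and $\mu_4=\kappa_4+3\chi^2$.

The standard Laplace evaluation [13] gives the pressure

$$
P=\max_\rho\,[\mu\rho-F(\rho)],\qquad F=TI-\tfrac12\rho^2,\qquad I=z\rho-\ln K .
$$

The *phases* at $(T,\mu)$ are the global minimizers of $F-\mu\rho$. They are nondecreasing in $\mu$. We have

$$
I'=z,\qquad z'=1/\chi,\qquad \chi'=\kappa_3/\chi,\qquad F''=T/\chi-1 .
$$

Thus every phase has $\chi\le T$, and $\chi>T$ somewhere between any two coexisting phases.

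A *critical point* is a triple $(T,\mu,\rho)$ in which $\rho$ is a phase with $F''(\rho)=0$. This includes tricritical points and critical end points. At a critical point, $\rho$ is a local maximum of $\chi$, and

$$
T=\chi,\qquad a=\lambda\chi. \tag{2.1}
$$

Differentiating $\partial_\lambda I=\chi+\rho^2$ twice in $\rho$ gives

$$
-\partial_\lambda\chi=\chi^2(\chi''+2)=:B . \tag{2.2}
$$

In terms of moments,

$$
B=\mu_4-\chi^2-\kappa_3^2/\chi=\min_{\alpha,\gamma}\langle(n^2+\alpha n+\gamma)^2\rangle>0 . \tag{2.3}
$$

Equation (2.2) is parabolic, with $-\lambda$ as time.

## 3. Variance of the cell occupancy

### 3.1. Comparison with the discrete Gaussian distribution

Let $q_n\propto e^{zn-\ell n^2}$ on all of $\mathbb Z$, with $\ell=1/(2t)>0$. Let $W(\ell;\rho)$ be its variance when its mean is $\rho$. With $x=tz$ and $\theta(x)=\sum_n e^{-(x-n)^2/2t}$,

$$
\rho=x+t(\ln\theta)_x,\qquad W=t+t^2w,\qquad w=(\ln\theta)_{xx}.
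$$

We use three classical facts [14]. The function $\theta$ decreases on $(0,\frac12)$; $w(0)<0<w(\frac12)$; and

$$
w=-\wp(x-\tfrac12-i\pi t)-\frac A{12},\qquad A=4\pi^2\Big(1-24\sum_{j\ge1}\frac{j}{e^{4\pi^2tj}-1}\Big), \tag{3.1}
$$

where $\wp$ has periods $1$ and $2\pi it$.

Hence $W$ is even and 1-periodic in $\rho$, with $W'>0$ on $(0,\frac12)$, $W''(\frac12)<0$ and $W(\ell;0)<t$. Equations (2.2) and (2.3) also hold for $W$. So $W$ decreases strictly in $\ell$, from $\infty$ to $\phi(\rho)=\{\rho\}(1-\{\rho\})$, where braces denote the fractional part.

Since $\chi>\phi$, there is a unique analytic function $L$ with

$$
\chi(\lambda;\rho)=W(L(\rho);\rho).
$$

**Lemma 1.** *For each $\lambda$, the function $L$ has exactly one stationary point $\rho_0$, and it is a nondegenerate minimum.*

*Proof.* Suppose $L'(\rho)=0$, and take $q$ with parameter $L(\rho)$ and mean $\rho$. Then $p$ and $q$ have equal moments of orders $0$ to $3$. So $p_n-q_n$ changes sign at least four times. It is negative outside $[0,M]$.

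More than four changes would produce signs $+,-,+,-$ inside $[0,M]$. The corresponding third divided difference of $\ln(p_n/q_n)$ would be negative. This is impossible, because third divided differences of $\ln c_n$ are nonnegative.

The sign pattern is therefore $-,+,-,+,-$. Summing $p_n-q_n$ against a monic quartic with the same sign changes gives $\mu_4(p)<\mu_4(q)$. Hence $\chi''<W''$, that is, $L''>0$.

Finally, $L\to\infty$ at both ends of $(0,M)$, since $\chi\to0$ there. ∎

From $\chi'=W'+L'\,\partial_\ell W$ we obtain, for integer $k$:

- **(P1)** To the left of $\rho_0$, $\chi'>0$ on $[k,k+\frac12]$. To the right of $\rho_0$, $\chi'<0$ on $[k+\frac12,k+1]$.
- **(P2)** $\chi(\rho-1)<\chi(\rho)$ for $\rho\le\rho_0$, and $\chi(\rho+1)<\chi(\rho)$ for $\rho\ge\rho_0$.
- **(P3)** A stationary point of $\chi$ at a half-integer is a nondegenerate maximum.

Let $\Pi(\rho)$ be the analogue of $F$ for the discrete Gaussian with $t=T$, normalized by $\Pi(0)=0$. Then $\Pi'=-T(\ln\theta)_x$. So $\Pi$ is even, 1-periodic and nonnegative, and $\Pi'>0$ on $(0,\frac12)$. Put $H=F-\Pi$. Then

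$$
H''\ \text{has the sign of}\ L(\rho)-1/(2T). \tag{3.2}
$$

### 3.2. Stationary points

We use Sturm's theorem in the following form [12]. Let $Y$ be an analytic solution of $Y_s=A_2Y''+A_1Y'+A_0Y$, with analytic coefficients and $A_2>0$.

- A zero of order $j$ at time $s_0$ arises from $j$ simple zeros at slightly earlier times.
- At slightly later times it leaves one simple zero if $j$ is odd, and none if $j$ is even.

Consequently, the number of zeros in an interval, counted with multiplicity, cannot increase while $Y\ne0$ at the endpoints. By (2.2), the theorem applies to $Y=\chi'$ with $s=-\lambda$.

**Lemma 2.** *Apart from nondegenerate maxima, $\chi$ has at most one stationary point in each interval $[k-\frac12,k+\frac12]$, $1\le k\le M-1$, and none elsewhere. Such a point is a nondegenerate minimum, a double zero of $\chi'$, or a maximum at which $\chi'$ has a triple zero.*

*Proof.* First let $\lambda\to\infty$. The distribution $p$ concentrates on the two integers next to $\rho$, uniformly in $\rho$. Thus $\chi\to\phi$ in $C^2$ away from the integers.

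If $|\rho-k|\le\varepsilon$ and $\lambda$ is large, then

$$
1-p_k\le2\varepsilon,\qquad \mu_4\ge(1-\varepsilon)^4(1-p_k),\qquad \chi\le M^2(1-p_k).
$$

For small $\varepsilon$ this gives $\kappa_4>0$, so $\kappa_3$ increases there. Hence, for large $\lambda$, $\chi$ has one maximum near each half-integer and one minimum near each interior integer. All are nondegenerate, and there are no other stationary points.

Give a zero of $\chi'$ of order $j$ the weight $\lceil j/2\rceil$ if $\chi'>0$ just to its right, and $\lfloor j/2\rfloor$ otherwise. Only nondegenerate maxima have weight zero. On an interval $[\alpha,\beta]$ containing $Z$ zeros counted with multiplicity, none at its ends, the total weight is

$$
\tfrac12Z+\tfrac14[\operatorname{sgn}\chi'(\beta)-\operatorname{sgn}\chi'(\alpha)].
$$

By Sturm's theorem, this cannot increase as $\lambda$ decreases.

If $\chi'$ vanishes at a half-integer endpoint, (P3) lets us move that endpoint slightly, locally in $\lambda$, without changing the weight. Also, $\chi'\to1$ as $\rho\to0$ and $\chi'\to-1$ as $\rho\to M$, locally uniformly in $\lambda$. So the weight stays at most one in each stated interval, and zero in the two end intervals. ∎

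In particular, $\chi$ has at most $M$ local maxima. By Sturm's theorem, every local maximum continues to $\lambda=+\infty$ along a continuous path of local maxima. Continuation towards smaller $\lambda$ is unique. Thus all local maxima lie on $M$ *branches*, which start at the half-integers and may merge or end as $\lambda$ decreases.

### 3.3. Monotonicity along a branch

The next lemma is proved in Appendix A.

**Lemma 3.** *Suppose $p_{n-1}p_{n+1}\le e^{-1/t}p_n^2$ for all $n$, with $t>0$. Then $\chi<W(1/2t;\rho)$. If in addition $\chi'=0$ and $\chi\ge t$, then $B<2t\chi$, and hence $\chi''<0$.*

The hypothesis holds whenever $0<1/t\le2\lambda+\delta$. We deduce that along every branch

$$
\frac{d}{d\lambda}(\lambda\chi)=\chi-\lambda B>0 . \tag{3.3}
$$

For $\lambda\le0$ this follows from $B>0$. For $0<2\lambda\chi<1$ it follows from $B\le2\chi^2$, which holds at a maximum. For $2\lambda\chi\ge1$ it is Lemma 3 with $t=1/(2\lambda)$.

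## 4. Critical points and coexisting phases

**Theorem 1.** *For both statistics, every $M\ge2$ and every real $a$:*

- (a) *There are at least one and at most $M$ critical points. Each isotherm has at most $M$ first-order transitions.*
- (b) *At most four phases coexist.*
- (c) *Three or more phases can coexist only if $a>0$ and $T\delta<1-2a$.*
- (d) *For $a\le0$ there is exactly one critical point. For $a\ge\frac12-\frac\delta8$ there are exactly $M$, one in each density interval $(k,k+1)$.*
- (e) *For $a\ge\frac12$ the phase diagram consists of $M$ disjoint coexistence lines, each running from $T=0$ to its critical point.*

*Proof of (a).* By (2.1) and (3.3), each branch carries at most one critical point. Each density jump passes over a local maximum of $\chi$. This proves the upper bounds.

The continuous function $\lambda\max_\rho\chi$ takes every real value, because $\max\chi>\frac14$. Choose $\lambda$ so that it equals $a$, and set $T=\max\chi$. Then $F$ is convex, so the maximum of $\chi$ is a critical phase.

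*Proof of (b).* Let $G_*=\min(F-\mu\rho)$ and $\tilde H=H-\mu\rho$. Since $\Pi\ge0$ and $\Pi$ vanishes at the integers,

$$
\tilde H\le G_*\ \text{at every phase},\qquad \tilde H\ge G_*\ \text{at every integer}. \tag{4.1}
$$

Three phases strictly separated by two integers would force $H''$ to take the signs $-,+,-$ in this order. Lemma 1 and (3.2) exclude this. So all phases lie in two intervals of the form $[k,k+1]$.

It suffices to show that if one such interval contains three phases $\rho_1<\rho_2<\rho_3$, then there are no others. In that case $\chi$ has maxima $y\in(\rho_1,\rho_2)$ and $y'\in(\rho_2,\rho_3)$, with a minimum $\nu$ between them. By (P3), $\nu\ne k+\frac12$. We treat $\nu<k+\frac12$; the other case is its mirror image.

By (P1), $\rho_0\le y$ and $y'<k+\frac12$. By Lemma 2, $k\ge1$, and $\nu$ is the only minimum in $(k,k+1)$. So this interval contains no fourth phase.

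Lemma 2 also gives $\chi'>0$ on $[k-\frac12,y)$, whence $\rho_0>k$. Then (P1) and (P2) give $\chi<T$ on all of $(0,\rho_1)$. So no phase lies to the left of $\rho_1$.

Next, $\rho_2\in(k,k+\frac12)$, so $\tilde H(\rho_2)<G_*$ and $\tilde H'(\rho_2)=-\Pi'(\rho_2)<0$. Since $\rho_2>\rho_0$, the function $\tilde H$ first decreases and then strictly increases to the right of $\rho_2$. By (4.1), it exceeds $G_*$ beyond $k+1$. So no phase lies there either.

*Proof of (c)–(e).* At $\lambda=0$, the function $\chi'$ has a single simple zero (Appendix B). By Sturm's theorem the same holds for $\lambda<0$. Together with (a) and (3.3), this proves the assertions for $a\le0$.

Now suppose $2a+T\delta\ge1$, and put $t=1/(2\lambda+\delta)\le T$. By Lemma 3, $H$ is strictly convex. Therefore each interior integer is the unique phase for some $\mu$, and coexisting phases lie in one interval $[k,k+1]$.

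Consider a maximum of $\chi$ in this interval with $\chi\ge t$. By Lemma 3 it is nondegenerate, and

$$
\frac d{d\lambda}[(2\lambda+\delta)\chi]=2\chi-B/t>0 .
$$

So the inequality $\chi\ge t$ persists as $\lambda$ increases, and the maximum stays nondegenerate. It cannot reach an integer, where $\chi<W(1/2t;0)<t$. It therefore lies on the branch starting at $k+\frac12$, and is unique. Hence at most two phases coexist, which proves (c).

Let $a\ge\frac12-\frac\delta8$ and $g_k(\lambda)=\max_{[k,k+1]}\chi>\frac14$. Choose $\lambda$ with $\lambda g_k=a$, and set $T=g_k$. Then $2a+T\delta\ge1$, so the preceding results apply. The function $F$ is convex on $[k,k+1]$, and its endpoints are phases or ends of the density range. So every interior point is a phase. This gives a critical point for each $k$, and (a) completes the proof of (d).

For $a\ge\frac12$ the preceding results apply at all $T$. The solution of $\lambda g_k=a$ is unique by (d), so $g_k>T$ exactly below the $k$th critical temperature. The interval $(k,k+1)$ then contains one density jump, and otherwise none. This proves (e). ∎

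## 5. Distinguishable particles

**Theorem 2.** *Let $c_n=1/n!$. For each $M$ there is $\varepsilon_M>0$ such that, for $0<\frac12-a<\varepsilon_M$, there are exactly $M$ critical points, exactly $M-1$ triple points and no quadruple point. As $a\to\frac12$, the densities at the $k$th triple point tend to $k-1$, $k$ and $M$. Its temperature is*

$$
T_k=\frac{\frac12-a}{\gamma_k}\Big[1+O\big(e^{-C/(1-2a)}\big)\Big],\qquad
\gamma_k=\frac{\ln(M!/k!)-(M-k)\ln k}{(M-k)(M-k+1)},
$$

*where $1\le k\le M-1$ and $C>0$ depends on $M$.*

*Proof.* The critical points are counted by Theorem 1(d). By Theorem 1(c), three phases can coexist only at $T<(1-2a)/\delta$. So we may assume that $T$ is small and $\lambda$ is large.

A phase satisfies $\phi<\chi\le T$, so it lies within $2T$ of an integer. By the large-$\lambda$ description in Lemma 2, at most one phase lies near each integer.

Put $\eta=(\frac12-a)/T$, $u=\mu/T$ and $A_n=\eta n^2+un-\ln n!$. Completing the square in the Gaussian representation of $\Xi$ [5] gives

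$$
P/T=\max_x\,\ln\sum_{n=0}^M e^{A_n-(x-n)^2/2T},
$$

and the maximizers $x$ are the phases. A phase near $n$ therefore requires $A_n=\max_jA_j+O(e^{-1/8T})$.

Suppose phases near $i<j<l$ coexist as $a\to\frac12$. Then $(\eta,u)$ tends to the solution of $A_i=A_j=A_l$. Third divided differences of $\ln n!$ are strictly negative. So at this solution $A_n-A_i$ has the sign of $(n-i)(n-j)(n-l)$.

The three values are thus maximal exactly when $(i,j,l)=(k-1,k,M)$. In that case all other $A_n$ are strictly smaller, and $\eta=\gamma_k$.

Near this solution, each of the three local maxima equals its $A_n$ up to an error exponentially small in $1/T$. The same holds for first derivatives in $(\eta,u)$, with $T=(\frac12-a)/\eta$. The two limiting equations are linear and independent. The implicit function theorem gives exactly one solution for each $k$, with the stated error. ∎

For $M=2$ and $a=0.475$, the leading term is $0.05/\ln2\approx0.0721$. The numerical value in [5] is $0.0719$.

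## 6. Indistinguishable particles

Put $S=M/2$, $m=\rho-S$ and $h=\mu+(1-2a)S$. In this section we use the spins $\sigma=n-S$. Then $I$, $F$, $\chi$ and $H$ are even in $m$, the function $z(m)$ is odd, and a phase satisfies $h=Tz-m$. The integer densities become the lattice $S+\mathbb Z$.

Let $\mathcal K$ be the set of the $\lfloor M/2\rfloor$ nonnegative numbers among $S-1,S-2,\dots$. A *wing* is a coexistence line with $h\neq0$.

**Theorem 3.** *Let $c_n=1$. There are thresholds $a_k\in(0,\frac12)$, $k\in\mathcal K$, with the following properties.*

- (a) *For each $k$ with $a>a_k$ there is one pair of mirror-image wings. On them two phases with $k\le|m|\le k+1$ coexist, and each wing ends at a critical point. There are no other wings.*
- (b) *For $a_k<a<\frac12$ this pair starts at a single point $(T_k(a),h=0)$. It is a quadruple point if $k>0$ and a triple point if $k=0$. The function $T_k(a)$ is continuous, strictly decreasing, and tends to zero as $a\to\frac12$. For $a\ge\frac12$ the wings start at $T=0$. Nowhere else do more than two phases coexist.*
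- (c) *At $a=a_k$ the pair shrinks to a point. For $k>0$, two ordinary critical phases coexist there (a double critical end point). For $k=0$ it is a tricritical point, the only critical point of the model with $F''''=0$.*
- (d) *Coexistence at $h=0$ occupies one temperature interval starting at zero. If $M$ is odd, or $M$ is even and $a\le a_0$, it ends at a critical point with $m=0$. If $M$ is even and $a>a_0$, it ends at the triple point for $a<\frac12$ and is absent for $a\ge\frac12$.*

*The number of critical points is therefore nondecreasing in $a$ and equals*

$$
1+2\,\#\{k\in\mathcal K:\ k>0,\ a_k\le a\}+\mathbf 1\{M\text{ even and }a>a_0\}.
$$

The proof occupies the next three subsections. By symmetry we take $h\ge0$.

### 6.1. Location of the phases

Symmetry places the minimum of $L$ at $m=0$. By (P1), $\chi'<0$ on $[k+\frac12,k+1]$ and at every positive lattice point. For odd $M$, also $\chi'<0$ on $(0,\frac12]$. Lemma 2, Sturm's theorem and Appendix B now give numbers $\bar\lambda_k>0$ with the following properties.

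- For $\lambda>\bar\lambda_k$, the interval $[k,k+1]$ contains just one minimum $\nu_k$ and one maximum $y_k$ of $\chi$ among its stationary points. Both are nondegenerate, $k\le\nu_k<y_k<k+\frac12$, and $\nu_0=0$.
- At $\lambda=\bar\lambda_k$ they merge. This gives a double zero of $\chi'$ if $k>0$, and a triple zero at the origin if $k=0$.
- For $\lambda\le\bar\lambda_k$, $\chi$ is strictly decreasing on $[k,k+1]$.

For $h>0$ all phases have $m>0$. For $h\ge0$, the function $\tilde H=H-hm$ has $\tilde H'(0)\le0$. By (3.2), it is first strictly decreasing and then strictly increasing on $[0,S)$, where either part may be empty. By (4.1), no lattice point lies strictly between two nonnegative phases.

Each component of $\{\chi\le T\}$ contains at most one phase. Hence **there are at most two nonnegative phases. If there are two, then for some $k\in\mathcal K$**

$$
k\le m_1<y_k<m_2\le k+1,\qquad \chi(y_k)>T. \tag{6.1}
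$$

### 6.2. Critical points and coexistence curves

Fix $\lambda$ and let $h=0$. The nonnegative phases minimize $I-m^2/2T$, so they decrease from $S$ to $0$ as $T$ increases. Each $m\in(0,S)$ is either a phase at $T=m/z(m)$ or is skipped in a jump. By (6.1), each interval $[k,k+1]$ contains at most one jump. Denote its temperature by $\Theta_k(\lambda)$.

Define $\Psi=m/\chi-z$. Then $\Psi(0)=0$, and

$$
(z/m)'=\Psi/m^2,\qquad \Psi'=-m\chi'/\chi^2,\qquad \partial_\lambda\Psi=m\chi''-\chi' . \tag{6.2}
$$

A nonnegative zero-field phase has $\Psi\ge0$, because $\chi\le T$.

We claim that the jump exists if and only if $\Psi(y_k)<0$. If $\Psi(y_k)<0$, then $y_k$ is never a zero-field phase, so it is skipped.

Conversely, in a jump $F'=m(Tz/m-1)$ is positive just after $m_1$ and negative just before $m_2$. So $\Psi<0$ somewhere between them, while $\Psi(m_1)\ge0$. On $[k,k+1]$, the function $\Psi$ decreases only between $\nu_k$ and $y_k$. Hence $\Psi(y_k)<0$.

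By (6.2),

$$
\frac{d}{d\lambda}\Psi(y_k)=y_k\,\chi''(y_k)<0 .
$$

Moreover, $\Psi(y_k)\to-\infty$ as $\lambda\to\infty$, since $\chi(y_k)\to\frac14$ and $z(y_k)\to\infty$. So the jump exists exactly for $\lambda>\lambda_k$, for some $\lambda_k\ge\bar\lambda_k$. For $k=0$ we have $\Psi(y_0)<\Psi(0)=0$, so $\lambda_0=\bar\lambda_0$.

Next we show that two phases in $[k,k+1]$ coexist at some $h>0$ if and only if

$$
\lambda>\lambda_k\quad\text{and}\quad\Theta_k(\lambda)<T<\chi(y_k). \tag{6.3}
$$

If $\lambda>\lambda_k$ and $T>\Theta_k$, the zero-field phases lie below $y_k$. As $h$ increases, the phase passes through $y_k$ or jumps over it. By (6.1), it jumps exactly when $T<\chi(y_k)$.

Conversely, a jump at $h>0$ requires $T<\chi(y_k)$, with all zero-field phases below $y_k$. If $\Psi(y_k)\ge0$, then $y_k$ would be a zero-field phase at the higher temperature $y_k/z(y_k)\ge\chi(y_k)$. This contradicts monotonicity in $T$. So $\lambda>\lambda_k$, and then $T>\Theta_k$.

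At $T=\chi(y_k)$, the point $y_k$ corresponds to the field $h=-\chi\Psi$. It is not a phase if $\Psi(y_k)>0$, since this field is negative. It is a phase if $\Psi(y_k)\le0$, by the arguments just given.

For $k>0$ we must have $\lambda_k>\bar\lambda_k$. Otherwise, letting $\lambda\downarrow\bar\lambda_k$ would give a phase at a double zero of $\chi'$, where $F''$ changes sign.

Now define

$$
a_k=\lambda_k\,\chi(\lambda_k;y_k)>0,
$$

with $y_0=0$ at $\lambda_0$. For $k>0$, the pair $(\lambda_k,y_k)$ solves $\chi'=0$ and $m=z\chi$. For $k=0$, the value $\lambda_0$ solves $\chi''(0)=0$. By (3.3), $\lambda\chi(y_k)$ increases from $a_k$ to $\infty$ on $[\lambda_k,\infty)$.

### 6.3. Triple and quadruple points

**Lemma 4.** *In a zero-field jump, $\chi(m_1)>\chi(m_2)$.*

*Proof.* Write $m_{1,2}=c\mp d$, with $d\le\frac12$, and put $R(\xi)=\chi(c+\xi)-\chi(c-\xi)$. Coexistence gives $\int_{-d}^d\xi F''(c+\xi)\,d\xi=0$. So $R$ has a zero in $(0,d)$.

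Suppose $c\ge k+\frac12$. Then $c+\xi$ is at least as close to the lattice as $c-\xi$, and it has a larger value of $L$. This gives $R<0$ on $(0,d]$, a contradiction. Hence $k<c<k+\frac12$.

Keep $c$ fixed and vary $\lambda$. With $\chi_\pm=\chi(c\pm\xi)$, equation (2.2) gives

$$
-\partial_\lambda R=\chi_+^2R_{\xi\xi}+(\chi_++\chi_-)(\chi_-''+2)R .
$$

The function $R$ is odd. Also $R(\frac12)<0$ for every $\lambda$, because $W$ is periodic and $L(c+\frac12)>L(c-\frac12)$.

Put $b=c-k$. As $\lambda\to\infty$, $R$ tends to $2\xi(1-2b)$ on $[0,b]$ and to $2b(1-2\xi)$ on $[b,\frac12]$. The convergence is uniform, and it holds in $C^1$ near $0$ and $\frac12$. So for large $\lambda$, $R$ has at most three zeros in $[-\frac12,\frac12]$, counted with multiplicity.

By Sturm's theorem this holds for all $\lambda$. The zero in $(0,d)$ is therefore the only one in $(0,\frac12]$. Since $R(\frac12)<0$, we get $R(d)<0$. ∎

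Neither $m_1$ nor $m_2$ is a maximum of $\chi$, so $F''>0$ at both. The implicit function theorem shows that $\Theta_k$ is smooth. Differentiating $I(m_2)-I(m_1)=(m_2^2-m_1^2)/2\Theta_k$ gives

$$
\frac{d}{d\lambda}\frac1{2\Theta_k}=1-\frac{\chi(m_1)-\chi(m_2)}{m_2^2-m_1^2}\in(0,1).
$$

The upper bound is Lemma 4. The lower bound holds because $\chi+m^2=\langle\sigma^2\rangle$ increases with $z>0$. Thus $\Theta_k$ decreases. Theorem 1(c) gives $\lambda\Theta_k<\frac12$, so

$$
\frac{d}{d\lambda}(\lambda\Theta_k)>\Theta_k(1-2\lambda\Theta_k)>0 .
$$

As $\lambda\downarrow\lambda_k$, both phases tend to $y_k$, since there is no jump at $\lambda_k$. From $\chi(m_1)\le\Theta_k<\chi(y_k)$ we get $\lambda\Theta_k\to a_k$.

As $\lambda\to\infty$, let $\lambda\Theta_k\to a_\infty\le\frac12$. Then $\Theta_k\to0$, and $F\to(a_\infty-\frac12)m^2+a_\infty\phi(m+S)$ uniformly. If $a_\infty<\frac12$, the only minimizers of this limit are $\pm S$. This contradicts $m_1<S-\frac12$.

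Hence $\lambda\Theta_k$ increases strictly from $a_k$ to $\frac12$, and in particular $a_k<\frac12$. At fixed $a$, condition (6.3) reads

$$
\lambda\Theta_k(\lambda)<a<\lambda\chi(\lambda;y_k).
$$

Both bounds increase strictly from $a_k$. Together with section 6.1, this proves (a)–(c). The jump for $k=0$ involves three phases, since $\Psi<0$ on $(0,y_0]$ forces $m_1=0$. For $k>0$ it involves the four phases $\pm m_1,\pm m_2$.

It remains to prove (d). The origin is a local maximum of $\chi$ exactly when $M$ is odd, or $M$ is even and $\lambda\le\lambda_0$. It is then the global maximum, by Lemma 1 for odd $M$ and by (P2) for even $M$. In these cases zero-field coexistence occurs exactly for $T<\chi(0)$. In the remaining case it occurs exactly for $T\le\Theta_0$.

The functions $\lambda\chi(0)$ and $\lambda\Theta_0$ are strictly increasing on their respective ranges, and they join at $a_0$. This proves (d) and completes the proof of Theorem 3. ∎

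For $M=2$, the condition $\chi''(0)=0$ gives $\lambda_0=2\ln2$, $T=\frac13$ and $a_0=\frac23\ln2$. Also $1/n!=2^{-n(n-1)/2}$ for $n\le2$. So the distinguishable model with ratio $a$ is the indistinguishable one with ratio $a+\frac12T\ln2$.

Since $T$ decreases along the triple line, the distinguishable model has exactly one triple point for $\frac12\ln2<a<\frac12$, and none otherwise. This proves the interval found numerically in [5].

## 7. Conclusions

The maximum occupancy $M$ is the sharp upper bound on the number of critical points, for both statistics and any strength of the in-cell interaction. The number of coexisting phases never exceeds four, however large $M$ is. Indistinguishable particles attain this number for every $M\ge3$.

The two statistics are equivalent up to a change of parameters at $M=2$, but they differ qualitatively for $M\ge3$. Just below $a=\frac12$, distinguishable particles have $M-1$ triple points, each involving the densest phase. Indistinguishable particles have $\lfloor(M-1)/2\rfloor$ quadruple points, and one triple point if $M$ is even.

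Two questions remain open. For distinguishable particles with $M\ge3$, we have not determined the exact number of critical points for $0<a<\frac12-\frac\delta8$, or of triple points for $0<a\le\frac12-\varepsilon_M$. For indistinguishable particles, we have not determined the order of the thresholds $a_k$, which Theorem 3 does not require.

## Appendix A. Proof of Lemma 3

Take the discrete Gaussian $q$ with parameter $1/(2t)$ and the same mean $\rho$ as $p$. The sequence $\ln(p_n/q_n)$ is concave on the support of $p$. So $q-p$ has the sign pattern $+,-,+$.

Consequently the numbers $b_j=\sum_n(q_n-p_n)(n-j)_+$ are nonnegative and not all zero [11]. For any polynomial $f$,

$$
\sum_n(q_n-p_n)f(n)=\sum_jb_j\,[f(j+1)-2f(j)+f(j-1)].
$$

Taking $f=(n-\rho)^2$ gives $D:=W-\chi=2\sum_j b_j>0$, the first assertion.

Now let $\kappa_3(p)=0$ and $\chi\ge t$. The third and fourth powers give

$$
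\kappa_3(q)=6\sum_jb_j(j-\rho),\qquad \mu_4(q)-\mu_4(p)=D+12\sum_jb_j(j-\rho)^2 .
$$

By the Cauchy–Schwarz inequality,

$$
\mu_4(p)\le\mu_4(q)-D-\frac{2\kappa_3(q)^2}{3D}. \tag{A.1}
$$

**The case $t\ge\frac16$.** By (3.1) and the differential equation for $\wp$,

$$
w_x^2=-4w^3-Aw^2+2C_1w+C_0,\qquad w_{xx}=-6w^2-Aw+C_1 .
$$

The function $w$ has mean zero over a period. Averaging the second equation gives $C_1>0$. Evaluating the first at a zero of $w$ gives $C_0\ge0$. Since $e^{-4\pi^2t}<0.0014$, equation (3.1) gives $A>36$.

Put $E=W-t=t^2w$, so that $0<D\le E$. We have $\kappa_3(q)=t^3w_x$ and $\kappa_4(q)=t^4w_{xx}$. Therefore

$$
\mu_4(q)=3t^2+t^4C_1+(6t-At^2)E-3E^2,
$$

$$
\kappa_3(q)^2/D\ \ge\ \kappa_3(q)^2/E\ \ge\ 2t^4C_1-At^2E-4E^2 .
$$

Also $\chi^2+2t\chi\ge3t^2+4t(E-D)$, and $D+4t(E-D)\ge E\min(1,4t)$. Substituting into (A.1) and (2.3),

$$
B-2t\chi\le-\tfrac13t^4C_1-\tfrac13E^2+E\big[6t-\tfrac13At^2-\min(1,4t)\big].
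$$

For $\frac16\le t\le\frac14$, the bracket is at most $2t-12t^2\le0$. For $t\ge\frac14$, it is at most $6t-12t^2-1<0$. Hence $B<2t\chi$.

**The case $t<\frac16$.** Put $r=e^{-1/t}<0.00248$. Translate and reflect so that $p_0$ is the largest probability and $p_1\ge p_{-1}$. Let $u=p_1+p_{-1}$. The hypothesis gives

$$
p_1p_{-1}\le r(1-u)^2,\qquad p_{\pm n}\le r^{n(n-1)/2}p_{\pm1},\qquad p_{-2}\le r^{3/2}p_{-1}.
$$

Thus $t\le\chi\le\langle n^2\rangle\le1.01u$, and so $0.99t\le u\le1$.

In (2.3), use the quadratic $n^2-\alpha n$ with $\alpha=(p_1-p_{-1})/u\in[0,1]$. The terms $n=\pm1$ contribute $4p_1p_{-1}/u$. The terms $n=2$ and $n=-2$ contribute at most $16rp_1$ and $36r^{3/2}p_{-1}$. All terms with $|n|\ge2$ together contribute less than $17ru$. Hence

$$
B\le r\,(4/u-8+21u)\le e^{-1/t}\,(4.05/t-4.5).
$$

The last step uses convexity in $u$ and the two endpoint values.

The function $s^2e^{-s}(4.05s-4.5)$ decreases for $s\ge6$ and is less than $1.8$ at $s=6$. Taking $s=1/t$ gives $B<2t^2\le2t\chi$. ∎

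## Appendix B. The case $\lambda=0$

For $c_n=1$, the mean as a function of $z$ is the Brillouin function, up to a shift and scaling. It is strictly concave for $z>0$, and $\kappa_4=-[(M+1)^4-1]/120<0$ at $z=0$. So $\kappa_3$ has a single simple zero.

For $c_n=1/n!$, put $U=e^zp_M$ and $X=M+1-\rho>1$. Then

$$
\rho=e^z-U,\qquad \partial_zU=UX,\qquad \partial_zX=-\chi .
$$

Successive differentiation gives $\chi=e^z-UX$, then $\kappa_3=(1+U)\chi-UX(X-1)$, and finally

$$
\partial_z\kappa_3=(1+U+X)\kappa_3+\chi\Phi,\qquad \Phi=(2X-1)U-X. \tag{B.1}
$$

The law of $M-n$ is log-concave. The sign-change comparison of Appendix A, applied to the geometric law with the same mean, gives $\chi\le X(X-1)$. At a zero of $\Phi$ we therefore have

$$
\partial_z\Phi=X^2-\chi/(2X-1)>0 .
$$

So once $\Phi\ge0$, it is positive for all larger $z$.

If $\Phi\ge0$ at a zero of $\kappa_3$, then (B.1) makes $\kappa_3$ positive for all larger $z$. This is impossible, since $\kappa_3<0$ near $\rho=M$. Hence $\partial_z\kappa_3<0$ at every zero, and the zero is unique and simple. ∎
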